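\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{loanthm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\conj}{\mathrm{Conj}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Effective conjugacy separability of wreath products\\ and free solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The function $\conj_G$ measures how large a finite quotient of a group $G$ has to be in order to distinguish two conjugacy classes with short representatives. Wreath products of abelian groups and free solvable groups have been known to be conjugacy separable for over fifty years, but outside the lamplighter groups even the growth type of this function was not settled.

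We determine the growth type for both families. For finitely generated abelian groups $A\neq0$ and $B$, with $B$ infinite, $\conj_{A\wr B}$ is polynomial if $A$ is torsion-free and of the form $\exp(n^{1+o(1)})$ otherwise. In particular it is polynomial for $\ZZ\wr\ZZ$, contrary to a superexponential lower bound stated in the literature. For non-abelian free solvable groups the function is polynomial in derived length $2$ and of the form $\exp(n^{\Theta(1)})$ in every derived length at least $3$.
\end{abstract}

\section{Introduction}
A group is conjugacy separable if any two of its conjugacy classes remain distinct in some finite quotient. For finitely presented groups this property solves the conjugacy problem, and much classical work went into establishing it for particular families. Among solvable groups, it holds for wreath products of finitely generated abelian groups by Remeslennikov \cite{Rem} and for free solvable groups by Remeslennikov and Sokolov \cite{RS}.

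The quantitative theory asks how large the quotients must be. It began with the residual finiteness function $\RF_G$ of Bou-Rabee \cite{BR}, and Lawton, Louder and McReynolds \cite{LLM} defined its analogue $\conj_G$ for conjugacy classes. We refer to \cite{survey} for an overview, and to \cite{DV2} for recent work on nilpotent groups. One of the few classes where the answer is complete is due to Der\'e and Vandeputte.

\begin{loanthm}[\cite{DV}]\label{thm:DV}
If $H$ is a finitely generated virtually abelian group, then $\conj_H(n)\simeq\ln^k(n)$ for an integer $k$ that is at most the Hirsch length of $H$.
\end{loanthm}

Wreath products $A\wr B$ of abelian groups were studied by Ferov and Pengitore \cite{FP1,FP2}. For finite $A\ne0$ they show that $\conj_{A\wr\ZZ}(n)\simeq 2^n$. For $B$ of higher rank they obtain the lower bound $2^n$ and an upper bound $2^{n^c}$, with $c$ growing with the rank. For infinite $A$ they state superexponential lower and upper bounds, and their upper bound for free metabelian groups is superexponential as well. We know of no bounds for free solvable groups of larger derived length.

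In this paper we find the growth type for all of these groups.

\begin{theorem}\label{thm:wreath}
Let $A$ and $B$ be finitely generated abelian groups with $A\ne0$ and $B$ infinite.
\begin{enumerate}
\item If $A$ is torsion-free, then
\[n^2\prec\conj_{A\wr B}(n)\prec n^c,\]
where $c$ depends only on the torsion subgroup of $B$. If $B$ is torsion-free, one can take $c=101$.
\item If $A$ has torsion, then
\[2^n\prec\conj_{A\wr B}(n)\prec 2^{n\ln^2(n)}.\]
\end{enumerate}
\end{theorem}

\noindent It follows that the superexponential lower bound of \cite{FP2} does not hold for torsion-free $A$. Example \ref{ex:split} shows where the unexpectedly small quotients come from.

Write $S_{r,d}$ for the free solvable group of rank $r$ and derived length $d$. For $d=1$ the conjugacy separability function is logarithmic by \cite{BR}. The behaviour changes twice more, and then stabilises.

\begin{theorem}\label{thm:solvable}
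Let $r\geq2$.
\begin{enumerate}
\item The free metabelian group satisfies $n^2\prec\conj_{S_{r,2}}(n)\prec n^{101}$.
\item For every $d\geq3$ and $0<\varepsilon<1/4$,
\[\exp(n^{1/4-\varepsilon})\prec\RF_{S_{r,d}}(n)\prec\conj_{S_{r,d}}(n)\prec\exp(n^{9d}).\]
\end{enumerate}
\end{theorem}

The exponents are not meant to be sharp, and we do not determine these functions up to $\simeq$. Already for $\ZZ\wr\ZZ$ the degree is tied to small prime powers in arithmetic progressions, see Remark \ref{rem:linnik}.

Our starting point is the method behind Theorem \ref{thm:DV}. There, a representation is reduced modulo a prime that splits it completely, and one keeps only a set of components that rules out every possible conjugator. In \cite{DV} the finite group acting is fixed. Here it grows with the word length, so both the prime and the number of components have to be controlled uniformly.

Section \ref{sec:prelim} collects the background on separability, wreath products and flows. Section \ref{sec:strategy} explains the strategy, with two lemmas on simultaneous separation and some examples. The lower bounds are proved in Section \ref{sec:lower} and the upper bounds in Section \ref{sec:upper}.

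\section{Preliminaries}\label{sec:prelim}
\subsection{Separability}
Let $G$ be a finitely generated conjugacy separable group with word norm $\norm{\cdot}$. We say that a morphism \textbf{separates} $x$ and $y$ if their images are not conjugate.

\begin{definition}
The number $\conj_G(n)$ is the least $N$ such that any two non-conjugate elements of norm at most $n$ are separated by a morphism to a group of order at most $N$. The number $\RF_G(n)$ is defined in the same way, with one of the two elements equal to $1$.
\end{definition}

We write $f\prec g$ if $f(n)\le Cg(Cn)$ for some constant $C$ and all large $n$, and $f\simeq g$ if also $g\prec f$. Up to $\simeq$, both functions are independent of the generating set. Constants in $O(\cdot)$ depend only on the group and its generators. The following facts are immediate from the definitions.

\begin{lemma}\label{lem:basic}
We have $\RF_G\prec\conj_G$. If $H\le G$ is finitely generated, then $\RF_H\prec\RF_G$. If a morphism $H\to G$ separates all non-conjugate pairs, for instance the inclusion of a retract, then $\conj_H\prec\conj_G$.
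\end{lemma}

Besides Bertrand's postulate and Chebyshev's estimates, we need one result about primes.

\begin{loanthm}[Linnik \cite{Linnik}, Xylouris \cite{Xyl}]\label{thm:linnik}
The least prime $p\equiv1\bmod N$ satisfies $p=O(N^L)$ with $L=5.2$.
\end{loanthm}

\subsection{Wreath products}
Let $A$ and $B$ be abelian, with $B$ written multiplicatively, and put $A[B]=A\otimes\ZZ[B]$. Then $A\wr B=A[B]\rtimes B$. Two elements $f,g\in A[B]$ are \textbf{translates} if $g=cf$ for some $c\in B$.

\begin{lemma}\label{lem:wreathconj}
The elements $(f,b)$ and $(g,b')$ are conjugate if and only if $b=b'$ and the images of $f$ and $g$ in $A[B/\langle b\rangle]$ are translates.
\end{lemma}
\begin{proof}
We have $(h,c)(f,b)(h,c)^{-1}=(cf+(1-b)h,b)$, and $A[B]/(1-b)A[B]=A[B/\langle b\rangle]$.
\end{proof}

\subsection{Flows}
Let $F$ be free on $\Sigma=\{s_1,\dots,s_r\}$, with derived series $F=F^{(0)}\ge F^{(1)}\ge\cdots$, so that $S_{r,d}=F/F^{(d)}$. We describe these groups by flows, as in \cite{MRUV}. A set $X$ with a right $F$-action is the vertex set of a graph with an edge $(o,s)$ from $o$ to $os$ for all $o\in X$ and $s\in\Sigma$.

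\begin{definition}
For $o\in X$ and $w\in F$, the \textbf{flow} $\partial(o,w)\in\ZZ[X\times\Sigma]$ is the signed sum of the edges of the path that starts at $o$ and reads $w$.
\end{definition}

Flows satisfy $\partial(o,ww')=\partial(o,w)+\partial(ow,w')$, they have $\ell^1$-norm at most $\norm w$, and they are preserved by equivariant maps. A subgroup $H\le F$ is the fundamental group of the graph on $H\backslash F$, and the first homology of a graph is its group of cycles. Hence
\begin{equation}\label{eq:flow}
\text{for } w\in H \text{ we have } \partial(H,w)=0 \text{ if and only if } w\in[H,H].
\end{equation}
In particular $F^{(j)}/F^{(j+1)}$, with the action by conjugation, embeds in the free module $\ZZ[S_{r,j}]^r$. It is therefore a torsion-free $\ZZ[g^{\pm1}]$-module for every $g\in S_{r,j}$ of infinite order.

The next criterion goes back to \cite{Mat,RS}.

\begin{lemma}\label{lem:criterion}
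Let $N$ be normal in $F$, let $x,y\in F$ and put $H=N\langle x\rangle$. Suppose that $y$ fixes a point $Hc\in H\backslash F$ and that $\partial(Hc,y)=\partial(H,x)$. Then $x$ and $y$ are conjugate in $F/[N,N]$.
\end{lemma}
\begin{proof}
The element $y'=cyc^{-1}$ lies in $H$ and $\partial(H,y')=\partial(Hc,y)$. So $y'x^{-1}\in[H,H]$ by \eqref{eq:flow}. Modulo $[N,N]$, the elements $uxu^{-1}x^{-1}$ with $u\in N$ form a normal subgroup of $H$ with abelian quotient. Thus $y'\equiv uxu^{-1}$ for some $u\in N$.
\end{proof}

\begin{lemma}\label{lem:magnus}
We have $\conj_{S_{r,2}}\prec\conj_{\ZZ^r\wr\ZZ^r}$.
\end{lemma}
\begin{proof}
Taking flows on $F^{(1)}\backslash F=\ZZ^r$ gives the Magnus morphism
\[S_{r,2}\to\ZZ^r\wr\ZZ^r,\qquad x\mapsto(\partial(1,x),xF^{(1)}).\]
If the images of $x$ and $y$ are conjugate, then Lemma \ref{lem:wreathconj} gives the hypothesis of Lemma \ref{lem:criterion} for $N=F^{(1)}$. So $x$ and $y$ are conjugate, and Lemma \ref{lem:basic} applies.
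\end{proof}

\section{Strategy for the Main Results}\label{sec:strategy}
By Lemma \ref{lem:wreathconj}, conjugacy in $A\wr B$ is a question about translates in $A[B/\langle b\rangle]$. For $\ZZ\wr\ZZ$ and $b=t^m$ with $m\neq0$, this is a conjugacy problem in the virtually abelian group $\ZZ\wr(\ZZ/m\ZZ)$. Its rational components can have dimension comparable to $m$, but as in \cite{DV} only the complex dimension matters once the prime is chosen well.

\begin{example}\label{ex:split}
Let $m\ge2$ be a power of $2$ and $1\le c\le m$. In $\ZZ\wr\ZZ=\ZZ[t^{\pm1}]\rtimes\langle t\rangle$ consider
\[x=\bigl(c(t^{m/2}-1),t^m\bigr),\qquad y=(0,t^m).\]
The only rational component of $\QQ[t]/(t^m-1)$ that distinguishes them has dimension $m/2$. Now take a prime $p\equiv1\bmod m$ and evaluate $t$ at an element of order $m$ in $\FF_p^\times$. This maps $\ZZ\wr\ZZ$ to $\FF_p\rtimes\ZZ/m\ZZ$, sends $y$ to the identity, and sends $x$ to $-2c\neq0$. By Theorem \ref{thm:linnik}, this group can be taken of order $O(m^{L+1})$.
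\end{example}

In general one component is not enough, since different components may allow different conjugators.

\begin{example}
Let $f=2$ and $g=1+t-t^2+t^3$ in $\ZZ[t]/(t^4-1)$. At $t=1$ and $t=\pm i$ both take the value $2$, and at $t=-1$ they take the values $2$ and $-2$. So $f$ and $g$ are translates in every complex component. However, $t^jf=g$ forces $4\mid j$ at $t=i$ and forces $j$ to be odd at $t=-1$.
\end{example}

This is the phenomenon that makes $\conj_H$ exceed $\RF_H$ in \cite{DV}. For abelian acting groups the number of components needed depends only on the rank. This follows from a Helly property of cosets due to Domokos \cite{Dom}, whose short proof we include.

\begin{lemma}\label{lem:helly}
Let $\Lambda$ be an abelian group generated by $k$ elements, let $M_1,\dots,M_s$ be finite $\Lambda$-modules and let $f_i,g_i\in M_i$. If the system $\lambda f_i=g_i$ has no solution $\lambda\in\Lambda$, then some subsystem of at most $k+1$ equations has no solution.
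\end{lemma}
\begin{proof}
We may assume that $\Lambda$ is finite and that each single equation has a solution. Its solution set is then a coset $E_i=c_i\Lambda_i$ of a subgroup. Cosets are products of their primary parts, so these parts have empty intersection for some prime $q$. We may thus assume that $\Lambda$ is a $q$-group.

The coset $E_i$ is defined by the conditions $\chi(\lambda)=\chi(c_i)$, where $\chi$ runs over the characters trivial on $\Lambda_i$. All pairs $(\chi,\chi(c_i))$ together generate a subgroup $Y$ of the product of $\widehat\Lambda$ with a cyclic $q$-group. So $Y$ is a $q$-group of rank at most $k+1$, and by the Burnside basis theorem it is generated by at most $k+1$ of these pairs. An element $\lambda$ satisfying the corresponding conditions satisfies all of them. Hence at most $k+1$ of the $E_i$ already have empty intersection.
\end{proof}

The second tool lets one small quotient detect many elements at once. It takes the role of the lemma on copies of a single representation in \cite{DV}.

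\begin{lemma}\label{lem:functional}
Given fewer than $p$ non-zero vectors in a finite-dimensional $\FF_p$-vector space, some linear functional vanishes on none of them.
\end{lemma}
\begin{proof}
Each of the vectors is killed by a proportion $1/p$ of all functionals.
\end{proof}

Lemma \ref{lem:helly} gives the upper bounds in the metabelian case. For larger derived length we use Lemma \ref{lem:functional} to build a permutation action of polynomial degree, one step of the derived series at a time. For the lower bound in Theorem \ref{thm:solvable}(2), the integer $\mathrm{lcm}(1,\dots,k)$ used in \cite{BR,DV} is replaced by common multiples of polynomials. These can be chosen of size polynomial in $k$.

\section{Lower bounds}\label{sec:lower}
We start with an observation. Let $M$ be an abelian normal subgroup of $G$, written additively, and let $v\in M$ and $t\in G$. Conjugating $t^m$ by $M$ produces all elements $ut^m$ with $u\in(t^m-1)M$. So if $\varphi\colon G\to Q$ separates $vt^m$ and $t^m$, then
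\begin{equation}\label{eq:coinv}
\varphi(v)\text{ is non-zero in } V=\varphi(M)/(t^m-1)\varphi(M).
\end{equation}

\begin{proposition}\label{prop:lowermeta}
The lower bounds in Theorem \ref{thm:wreath} and Theorem \ref{thm:solvable}(1) hold.
\end{proposition}
\begin{proof}
The group $A\wr B$ retracts onto $A_1\wr\ZZ$ for every cyclic summand $A_1$ of $A$. By Lemma \ref{lem:basic} it suffices to treat $\ZZ\wr\ZZ$, $S_{r,2}$ and $(\ZZ/q^e\ZZ)\wr\ZZ$ with $q$ prime.

Let $G$ be $\ZZ\wr\ZZ$, with standard generators $t$ on top and $u$ in the base, or let $G=S_{r,2}$ with $t=s_1$ and $u=s_2$. Put $M=[G,G]$ and $v=[t,[t,u]]$, and let $m$ be prime. Choose a prime $p\equiv1\bmod m$. Map $G$ to the affine group of $\FF_p$ by sending $t$ to a multiplication of order $m$, $u$ to a non-trivial translation and any other generator to $1$. This kills $t^m$ but not $vt^m$, so these elements of norm $O(m)$ are not conjugate.

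Suppose $\varphi\colon G\to Q$ separates them. Since $v\in(t-1)M$, it follows from \eqref{eq:coinv} that $t$ acts on $V$ with order exactly $m$. Hence $|V|>m$, and the order of $\varphi(t)$ modulo $\varphi(M)$ is divisible by $m$. So $|Q|>m^2$, and Bertrand's postulate gives $n^2\prec\conj_G(n)$.

Now let $G=(\ZZ/q^e\ZZ)\wr\ZZ$ with base $M$, and let $m$ be a power of $q$. Put $v=q^{e-1}(1+t+\dots+t^{m-1})$. Then $vt^m$ has norm $O(m)$ and is not conjugate to $t^m$ by Lemma \ref{lem:wreathconj}. The ring $R=(\ZZ/q^e\ZZ)[t]/(t^m-1)$ is finite and local, and the annihilator of its maximal ideal $(q,t-1)$ is the group of order $q$ generated by $v$. Thus every non-zero ideal contains $v$. As $V$ is a quotient of $R$, \eqref{eq:coinv} forces $V=R$, and so $|Q|\ge2^m$.
\end{proof}

\begin{remark}\label{rem:linnik}
Some result like Linnik's is necessary for Theorem \ref{thm:wreath}(1). In $\ZZ\wr\ZZ$, take $M$ to be the base, $m$ prime and $v=m(t-1)$. Then $(t-1)V\cong\ZZ[\zeta_m]/I$ for an ideal $I$ with $m\notin I$. Either $I$ is divisible by $(1-\zeta_m)^m$, or it has a prime factor whose norm is $1$ modulo $m$. So a polynomial bound on $\conj_{\ZZ\wr\ZZ}$ yields a prime power congruent to $1$ modulo $m$ of size polynomial in $m$.
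\end{remark}

For derived length $3$ we use a classical pigeonhole argument of Bloch and P\'olya \cite{BP}.

\begin{lemma}\label{lem:pigeon}
For every $k\ge2$ there are non-zero polynomials $P,R\in\ZZ[z]$, with coefficients in $\{-1,0,1\}$ and of degree $O(k^2\ln k)$, such that $z^j-1$ divides $P$ for all $1\le j\le k$ and $(z-1)^k$ divides $R$.
\end{lemma}
\begin{proof}
Choose $D=O(k^2\ln k)$ with $2^D>(D+1)^{k^2}$, and consider the $2^D$ polynomials of degree less than $D$ with coefficients in $\{0,1\}$. Their remainders modulo all $z^j-1$ with $j\le k$ are described by at most $k^2$ integers in $[0,D]$. Their first $k$ Taylor coefficients at $1$ are integers in $[0,D^k]$. In either case there are at most $(D+1)^{k^2}$ possibilities, so two polynomials give the same data. Take their difference.
\end{proof}

\begin{proposition}\label{prop:lowersolv}
For $r\ge2$ and $d\ge3$ we have $\exp(n^{1/4-\varepsilon})\prec\RF_{S_{r,d}}(n)$.
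\end{proposition}
\begin{proof}
A free factor of rank $2$ of $F^{(d-3)}$ is a retract of that group, so its image in $S_{r,d}$ is a copy of $S_{2,3}$. We may therefore assume that $r=2$ and $d=3$.

For $P=\sum_{i<D}\epsilon_iz^i$ with $\epsilon_i\in\{-1,0,1\}$ and $g,h\in F$, put
\[P(g)*h=\prod_{i<D}g^ih^{\epsilon_i}g^{-i}=h^{\epsilon_0}gh^{\epsilon_1}g\cdots h^{\epsilon_{D-1}}g^{-(D-1)}.\]
This element has norm at most $D(\norm h+2\norm g)$. Fix $c=[s_1,s_2]$ and some $u\in F^{(2)}\setminus F^{(3)}$. With $P$ and $R$ from Lemma \ref{lem:pigeon}, define
\[a=P(s_1)*c,\qquad w=R(a)*u.\]
Then $\norm w=O(k^4\ln^2k)$. Since $F^{(1)}/F^{(2)}$ is torsion-free over $\ZZ[s_1^{\pm1}]$, the element $a$ has infinite order in $S_{2,2}$. Since $F^{(2)}/F^{(3)}$ is then torsion-free over $\ZZ[a^{\pm1}]$, the element $w$ is non-trivial in $S_{2,3}$. It remains to show that $w$ dies in every quotient $Q$ of $S_{2,3}$ with $|Q|\le2^k$.

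The group $Q^{(2)}$ is abelian. Filter it by normal subgroups of $Q$ with elementary abelian factors. The dimensions of these factors add up to at most $k$. Let $V$ be one of them, defined over $\FF_p$. The group $Q^{(1)}$ acts on $V$ through an abelian quotient, so its composition factors over $\overline\FF_p$ form a set of at most $k$ characters. This set is permuted by $Q$.

If $\chi$ is one of these characters, then its orbit under $s_1$ has some length $j\le k$. So $\chi(s_1^ics_1^{-i})$ depends only on $i$ modulo $j$. As $z^j-1$ divides $P$, we get
\[\chi(a)=\prod_i\chi(s_1^ics_1^{-i})^{\epsilon_i}=1.\]
Thus $(a-1)^{\dim V}$ vanishes on $V$, and hence $(a-1)^k$ vanishes on $Q^{(2)}$. Because $(z-1)^k$ divides $R$, the image of $w$ in $Q$ is trivial.
\end{proof}

\section{Upper bounds}\label{sec:upper}
\subsection{Wreath products}
\begin{proposition}\label{prop:upperwreath}
Let $A$ and $B$ be finitely generated abelian groups, and suppose that the torsion subgroup of $B$ is generated by $\kappa$ elements. Then $\conj_{A\wr B}(n)\prec2^{n\ln^2(n)}$. If $A$ is torsion-free, then $\conj_{A\wr B}(n)\prec n^{6L(\kappa+3)+7}$.
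\end{proposition}
\begin{proof}
Write $A=\bigoplus_jA_j$, where each $A_j$ is infinite cyclic or cyclic of prime power order. Generate $A\wr B$ by generators of the $A_j$ and of $B$. Let $(f,b)$ and $(g,b')$ be non-conjugate and of norm at most $n$. If $b\ne b'$, then a cyclic quotient of $B$ of order $O(n)$ separates them, so assume that $b=b'$.

Put $\bar B=B/\langle b\rangle$ and view $f$ and $g$ in $A[\bar B]$. By Lemma \ref{lem:wreathconj} they are not translates. The union $P$ of their supports has at most $2n$ elements, each represented by an element of $B$ of norm at most $n$. If $A_j=\ZZ$, then the coordinates $f_j$ and $g_j$ have $\ell^1$-norm at most $n$.

\medskip\noindent\emph{Step 1: reduction to one variable.}
Let $T$ be the torsion subgroup of $\bar B$. It has order $O(n)$ and is generated by $\kappa+1$ elements. Let $\alpha_1,\alpha_2,\dots\colon B\to\ZZ$ be coordinates on $B$ modulo torsion. If $b$ has finite order, these are defined on $\bar B$. Otherwise we use the minors
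\[u\mapsto\alpha_i(u)\alpha_j(b)-\alpha_j(u)\alpha_i(b).\]
In both cases we get a bounded number of morphisms $\psi_i\colon\bar B\to\ZZ$, with common kernel $T$ and with values $O(n^2)$ on $P$.

Let $D=PPP^{-1}P^{-1}$, so that $|D|\le16n^4$. The polynomial $\prod_{u\in D\setminus T}\sum_ia_i\psi_i(u)$ in the variables $a_i$ is non-zero of degree at most $|D|$. Hence there are integers $0\le a_i\le|D|$ for which $\psi=\sum a_i\psi_i$ vanishes nowhere on $D\setminus T$. Choose an integer $\Delta\ge n$ with $\Delta=O(n^6)$ and $|\psi|\le\Delta$ on $P$. Choose also a retraction $\rho\colon\bar B\to T$, and define
\[\pi\colon\bar B\to\Lambda=T\times\langle z\rangle,\qquad\pi(u)=\rho(u)z^{\psi(u)},\]
where $z$ has infinite order. The kernel of $\pi$ contains no non-trivial element of $D$.

We claim that $\pi(f)$ and $\pi(g)$ are not translates in $A[\Lambda]$. Suppose that $\lambda\pi(f)=\pi(g)$. As $\pi$ is injective on $P$ and $f,g$ are not both zero, neither side is zero. So $\lambda=\pi(c)$ for some $c\in PP^{-1}$. The map $\pi$ is injective on $cP\cup P$, which gives $cf=g$, a contradiction.

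We now write $f,g$ for $\pi(f),\pi(g)$. Their coordinates $f_j,g_j$ are Laurent polynomials in $z$ over $A_j[T]$, with exponents in $[-\Delta,\Delta]$.

\medskip\noindent\emph{Step 2: reduction to finite rings.}
Whenever $f_j$ and $g_j$ are both non-zero, let $u_j$ be the lowest exponent of $g_j$ minus that of $f_j$. If all $u_j$ are equal, put $\ell=1$. Otherwise choose two different ones, and let $\ell$ be the least prime that divides neither their difference nor the order of the torsion subgroup of $A$. Then $\ell=O(\ln n)$. We attach to each $j$ a multiple $N_j>6\Delta$ of $\ell$ and a finite ring $R_j$.
\begin{itemize}
\item If $A_j=\ZZ$, let $N_j=N$ be the least multiple of $\ell|T|$ exceeding $6\Delta$, so $N=O(n^6)$. Let $p$ be the least prime with $p\equiv1\bmod N$, and put $R_j=\FF_p[T][z]/(z^N-1)$.
\item If $A_j=\ZZ/q^e\ZZ$, let $\delta$ be minimal with $q^\delta-1>6\Delta$, so $\delta=O(\ln n)$. Put $N_j=\mathrm{lcm}(\ell,q^\delta-1)$ and $R_j=A_j[T][z]/(z^{N_j}-1)$.
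\end{itemize}

We claim that no $\lambda=\tau z^i\in\Lambda$ satisfies $\lambda f_j=g_j$ in $R_j$ for all $j$. Suppose that one does. Then $\lambda f_j\equiv g_j\bmod(z^{N_j}-1)$ with coefficients in $A_j[T]$. For $A_j=\ZZ$ this holds because the coefficients of the difference have absolute value at most $2n<p$.

Reduction modulo $z^{N_j}-1$ is injective on Laurent polynomials with exponents in $[-3\Delta,3\Delta]$. So $f_j=0$ if and only if $g_j=0$. If both are non-zero, then $i$ is congruent modulo $N_j$ to some $u\in[-2\Delta,2\Delta]$, namely an exponent of $g_j$ minus an exponent of $f_j$. By injectivity $\tau z^uf_j=g_j$, and hence $u=u_j$. In particular all $u_j$ are congruent to $i$ modulo $\ell$. By the choice of $\ell$ they have a common value $u$. Then $\tau z^uf=g$, contradicting Step 1.

\medskip\noindent\emph{Step 3: selecting components.}
If $A_j=\ZZ$, then the exponent of $T\times\ZZ/N\ZZ$ divides $p-1$. So $R_j$ is a direct sum of $\Lambda$-modules of order $p$, and $p=O(n^{6L})$ by Theorem \ref{thm:linnik}.

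If $A_j=\ZZ/q^e\ZZ$, then $N_j$ is prime to $q$ and the order of $q$ modulo $N_j$ is at most $\delta\ell$. By Hensel's lemma, $z^{N_j}-1$ is a product of pairwise comaximal monic polynomials over $\ZZ/q^e\ZZ$ of degree at most $\delta\ell$. So $R_j$ is a direct sum of $\Lambda$-modules of order at most $q^{e|T|\delta\ell}=2^{O(n\ln^2n)}$.

The group $\Lambda$ is generated by $\kappa+2$ elements. By Step 2 and Lemma \ref{lem:helly}, there is a direct sum $M$ of at most $\kappa+3$ of these components in which the images of $f$ and $g$ lie in different $\Lambda$-orbits. The action on $M$ factors through $\bar\Lambda=T\times\ZZ/N'\ZZ$, where $N'$ is the least common multiple of the $N_j$. We obtain a morphism
\[A\wr B\to M\rtimes\bar\Lambda\]
that kills $b$. It sends our two elements to elements of $M$ in different orbits, so it separates them.

The order of $\bar\Lambda$ is polynomial in $n$, which gives the first bound. If $A$ is torsion-free, then $N'=N$, and the order of $M\rtimes\bar\Lambda$ is at most $p^{\kappa+3}|T|N=O(n^{6L(\kappa+3)+7})$.
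\end{proof}

For $\kappa=0$ the exponent is $18L+7<101$. Together with Proposition \ref{prop:lowermeta} and Lemma \ref{lem:magnus}, this proves Theorem \ref{thm:wreath} and Theorem \ref{thm:solvable}(1).

\subsection{Free solvable groups}
By Lemma \ref{lem:criterion}, conjugacy in $S_{r,d}$ can be read off from flows on the cosets of a cyclic subgroup of $S_{r,d-1}$. We need a small finite model for a given part of this coset space. Flows are also compressed level by level in the randomised algorithms of Ushakov \cite{Ush}. Here the result must in addition be an action of the group, with a prescribed fixed point.

\begin{proposition}\label{prop:model}
Let $U\subset F$ be a finite set of elements of norm at most $n$ that is closed under taking prefixes of reduced words. Let $b\in U$ and put $H_j=F^{(j)}\langle b\rangle$. For every $j\ge0$ there are a finite $F$-set $X_j$ and a point $o_j\in X_j$ such that
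\begin{enumerate}
\item $F^{(j)}$ acts trivially on $X_j$ and $b$ fixes $o_j$;
\item for $t,t'\in U$, the equality $o_jt=o_jt'$ implies $H_jt=H_jt'$;
\item $|X_j|\le(10n^3|U|^2)^j$.
\end{enumerate}
\end{proposition}

Before the proof, note a consequence of (1) and (2). The equivariant map $H_j\backslash F\to X_j$ that sends $H_j$ to $o_j$ is injective on the edges whose initial vertex is $H_jt$ for some $t\in U$. It is thus injective on integral combinations of these edges, which include the flows $\partial(H_j,t)$ for $t\in U$.

\begin{proof}
Let $X_0$ be a point. We construct $X_{j+1}$ together with an equivariant map to $X_j$ that sends $o_{j+1}$ to $o_j$. Write $X=X_j$ and $o=o_j$, and fix a prime $p$ with $5n^2|U|^2<p\le10n^2|U|^2$.

Call $h$ \emph{bad} if $h=tt'^{-1}\in H_j\setminus H_{j+1}$ with $t,t'\in U$. There are fewer than $|U|^2$ bad elements. For (2), it suffices that every bad element moves $o_{j+1}$.

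\medskip\noindent\emph{Case 1: $b\in F^{(j)}$.}
Here $H_j=F^{(j)}$. Put $\beta=\partial(o,b)$, and for bad $h=tt'^{-1}$ put
\[\eta_h=\partial(o,h)=\partial(o,t)-\partial(o,t').\]
If $\eta_h=e\beta$ with $e\in\ZZ$, then the same relation holds on $F^{(j)}\backslash F$, and \eqref{eq:flow} gives $hb^{-e}\in F^{(j+1)}$. So $\eta_h\notin\ZZ\beta$.

If $\beta\ne0$, write $\beta=m\beta_0$ with $\beta_0$ primitive and $1\le m\le n$. Let $\theta_1\colon\ZZ[X\times\Sigma]\to\ZZ/m\ZZ$ be a morphism with $\theta_1(\beta_0)=1$. If $\beta=0$, put $m=1$ and $\theta_1=0$. In both cases $\theta_1$ kills $\beta$ but none of the $\eta_h$ that lie in $\QQ\beta$.

Every other $\eta_h$ stays outside the span of $\beta$ modulo $p$, since the entries and the $2\times2$ minors of these two vectors have absolute value at most $4n^2$. Lemma \ref{lem:functional}, applied modulo $\beta$, gives a morphism $\theta_2$ to $\FF_p$ that kills $\beta$ but none of these $\eta_h$. Put $\theta=(\theta_1,\theta_2)$ and
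\[X_{j+1}=X\times(\ZZ/m\ZZ\times\FF_p),\qquad(\xi,v)w=\bigl(\xi w,v+\theta(\partial(\xi,w))\bigr).\]
The group $F^{(j)}$ acts by translations of the fibres, so $F^{(j+1)}$ acts trivially. The point $o_{j+1}=(o,0)$ is fixed by $b$ and moved by every bad element.

\medskip\noindent\emph{Case 2: $b\notin F^{(j)}$.}
Let $i<j$ be such that $b\in F^{(i)}\setminus F^{(i+1)}$. By \eqref{eq:flow} and the note above, the flow $\partial(o_i,b)$ on $X_i$ is non-zero on some edge. For $\xi\in X$ with image $\bar\xi\in X_i$, let $\phi(\xi,w)$ be the coefficient of this edge in $\partial(\bar\xi,w)$. Then
\[\phi(\xi,ww')=\phi(\xi,w)+\phi(\xi w,w'),\qquad|\phi(\xi,w)|\le\norm w,\qquad\phi_0:=\phi(o,b)\ne0.\]
Moreover $\phi(\xi,w)=0$ for $w\in F^{(i+1)}$, because $F^{(i)}$ acts trivially on $X_i$.

Let $F$ act on $\tilde X=X\times\ZZ$ by $(\xi,k)w=(\xi w,k+\phi(\xi,w))$, and put $\tilde o=(o,0)$. The group $F^{(j)}$ acts trivially on $\tilde X$. We claim that the resulting map $F^{(j)}\backslash F\to\tilde X$ is injective on the cosets of elements of $\langle b\rangle U$. Indeed, suppose $\tilde ob^et=\tilde ob^{e'}t'$. By (2) we have $t\equiv b^{e''}t'$ modulo $F^{(j)}$ for some $e''$. Then $(e+e'')\phi_0=e'\phi_0$, so $b^et\equiv b^{e'}t'$.

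Write a bad element as $h=tt'^{-1}=b^ew_h$ with $w_h\in F^{(j)}\setminus F^{(j+1)}$. From $e\phi_0=\phi(o,h)$ we get $|e|\le2n$, so $\norm{w_h}\le4n^2$. On $F^{(j)}\backslash F$, the flow of $w_h$ is non-zero by \eqref{eq:flow}. It equals the flow of $b^{-e}t$ minus that of $t'$, and both of these paths stay in the image of $\langle b\rangle U$. Hence $\partial(\tilde o,w_h)\ne0$.

Identify the edge $((\xi,k),s)$ of $\tilde X$ with $z^k(\xi,s)$, so that flows on $\tilde X$ become vectors of Laurent polynomials. The vector $\partial(\tilde o,w_h)$ has coefficients of absolute value at most $4n^2<p$, and its exponents lie in an interval of length $4n^2$. So it vanishes at no more than $4n^2$ points of $\FF_p^\times$. By the size of $p$, there is a $\lambda\in\FF_p^\times$ with $\lambda^{\phi_0}\neq1$ at which none of these vectors vanishes. By Lemma \ref{lem:functional} there is a functional $\theta$ on $\FF_p[X\times\Sigma]$ such that
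\[\delta(\xi,w)=\theta\bigl(\partial((\xi,0),w)|_{z=\lambda}\bigr)\]
satisfies $\delta(o,w_h)\ne0$ for all bad $h$. We have $\delta(\xi,ww')=\delta(\xi,w)+\lambda^{\phi(\xi,w)}\delta(\xi w,w')$, so
\[X_{j+1}=X\times\FF_p,\qquad(\xi,v)w=\bigl(\xi w,\lambda^{-\phi(\xi,w)}(v+\delta(\xi,w))\bigr)\]
defines an action. Again $F^{(j)}$ acts by translations of the fibres, so $F^{(j+1)}$ acts trivially. On the fibre over $o$, the element $b$ acts as an affine map with slope $\lambda^{-\phi_0}\ne1$. Let $o_{j+1}$ be its fixed point. A bad element $b^ew_h$ moves this point by $\delta(o,w_h)\ne0$.

In both cases the fibres have at most $np\le10n^3|U|^2$ points, which gives (3).
\end{proof}

\begin{proposition}\label{prop:uppersolv}
For all $r,d\ge1$ we have $\conj_{S_{r,d}}(n)\prec\exp(n^{9d})$.
\end{proposition}
\begin{proof}
Let $x,y\in F$ have norm at most $n$ and be non-conjugate in $S_{r,d}$. After exchanging them if necessary, $x\notin F^{(d)}$. Put $N=F^{(d-1)}$ and $H=N\langle x\rangle$. Then $\partial(H,x)\ne0$. Otherwise $x\in[H,H]\subset N$ by \eqref{eq:flow}, so $H=N$ and $x\in F^{(d)}$.

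Let $x_i$ and $y_i$ denote the prefixes of $x$ and $y$, and put $U=\{x_iy_j^{-1}y_k\}$. This set contains $1$ and $x$ and is connected in the Cayley tree of $F$, so it is closed under taking prefixes. It has at most $(n+1)^3$ elements, all of norm at most $2n$. Apply Proposition \ref{prop:model} with $b=x$ at level $d-1$. We get an $F$-set $X$ with $|X|=O(n^{9(d-1)})$ and a point $o$ fixed by $x$, such that $\partial(o,x)\ne0$.

We claim that $\partial(o',y)\ne\partial(o,x)$ for every point $o'\in X$ fixed by $y$. Suppose that the two flows are equal. As they are non-zero, the two paths have a common vertex $ox_i=o'y_j$. So $o'=oc$ with $c=x_iy_j^{-1}$, and all elements $cy_k$ lie in $U$. By Proposition \ref{prop:model}(2) we get $Hcy=Hc$, and by the note following that proposition $\partial(Hc,y)=\partial(H,x)$. Lemma \ref{lem:criterion} now shows that $x$ and $y$ are conjugate in $S_{r,d}$, a contradiction.

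Choose a prime $p$ with $|X|+2n<p\le2(|X|+2n)$. The at most $|X|$ differences $\partial(o',y)-\partial(o,x)$ are non-zero modulo $p$. By Lemma \ref{lem:functional}, some morphism $\theta\colon\ZZ[X\times\Sigma]\to\FF_p$ vanishes on none of them. The action
\[(\xi,v)w=\bigl(\xi w,v+\theta(\partial(\xi,w))\bigr)\]
on $X\times\FF_p$ is trivial on $F^{(d)}$, and so defines a morphism $S_{r,d}\to\FF_p\wr\mathrm{Sym}(X)$.

An element of this wreath product translates each fibre that it preserves, and the set of these translations is invariant under conjugation. For $x$ this set contains $\theta(\partial(o,x))$, whereas for $y$ it does not. So the morphism separates $x$ and $y$. Its target has order $p^{|X|}|X|!=\exp(O(n^{9(d-1)}\ln n))$.
\end{proof}

Propositions \ref{prop:lowersolv} and \ref{prop:uppersolv}, with Lemma \ref{lem:basic}, complete the proof of Theorem \ref{thm:solvable}.

\end{document}
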